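\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amssymb,amsmath,latexsym,amsfonts}
\begin{document}

\title{Rigorous Bounds for the Landau Criterion in a Trapped Bose--Condensed Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Closed--form upper and lower bounds are proved for the Landau critical
velocity of a condensate in a cylindrical harmonic trap. They hold for
the full Bogoliubov spectrum and for every strength of the repulsion.
For large condensates they confine this velocity between $0.944$ and
$1.036$ times Anglin's surface velocity, whose coefficient was known
only numerically. At weak coupling the critical velocity equals the
speed of sound, which is bounded as well. A lower bound with the same
limiting constant is obtained for rotation in closed traps, including
the isotropic one. For the parameters of the MIT sodium experiment the
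cylinder gives $2.40~\mathrm{mm/s}\le v_c\le2.82~\mathrm{mm/s}$.
\end{abstract}

\maketitle

Frictionless flow of liquid helium was reported in 1938 \cite{Kapitza},
and in the same year London proposed Bose--Einstein condensation (BEC)
as its origin \cite{London}. Condensation alone does not explain the
effect, since an ideal gas condenses and yet can be excited by an
arbitrarily slow body. What matters is the spectrum of elementary
excitations. Landau \cite{Landau} showed that a moving body cannot emit
an excitation, of momentum $p$ and energy $\epsilon(p)$, while its speed
stays below
\begin{equation}
v_c=\inf_{p}\frac{\epsilon(p)}{p}. \label{Landau}
\end{equation}
For a uniform dilute gas the spectrum of Bogoliubov \cite{Bogoliubov}
makes $v_c$ equal to the speed of sound.

Both speeds have been studied in trapped sodium. Sound pulses were
observed in \cite{Andrews}, and a laser beam moved along an elongated
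condensate was found to heat it above about $1.6~\mathrm{mm/s}$
\cite{Raman}. Camacho \cite{Camacho} applied (\ref{Landau}) to the latter
experiment. He kept two oscillator levels of an isotropic trap, assigned
a momentum to the excitation by analogy with the uniform gas, and
obtained $1.95~\mathrm{mm/s}$. The error of these steps is not
controlled.

The best results for the full spectrum are numerical. Fedichev and
Shlyapnikov \cite{Fedichev} solved the Bogoliubov equations in a
cylinder. They found that $v_c$ falls below the speed of sound, and
obtained $2.6~\mathrm{mm/s}$ for the parameters of \cite{Raman}. The
decrease was traced to surface modes in \cite{Muryshev}. Following
\cite{AlKhawaja}, Anglin \cite{Anglin} replaced the trap by a linear ramp
of slope $F$ and found a critical velocity numerically indistinguishable
from
\begin{equation}
v_*=\frac{\hbar}{m\delta},\qquad
\delta=\Bigl(\frac{\hbar^2}{2mF}\Bigr)^{1/3}, \label{Anglin}
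\end{equation}
at a wavenumber near $0.89/\delta$. He reported that he could not derive
this result. His construction has since been used for rings
\cite{Dubessy} and for self--bound Fermi superfluids \cite{Le}. For
rotation in closed traps there are numerical spectra \cite{Dalfovo1} and
sum rules \cite{Stringari,Dalfovo2}. Sum rules, however, bound the
excitation energies from above. To guarantee that a flow satisfies
Landau's condition one needs a bound from below on all modes at once, and
we know of no explicit bound of this kind for a harmonically trapped gas.

The purpose of this work is to supply such a bound, together with an upper
bound close to it. No approximation will be made for the density profile,
and no mode will be discarded. For a cylinder with chemical potential
$\mu_0$ we shall find, in particular,
\begin{equation}
\Bigl(\frac{27}{32}\Bigr)^{1/3}
-O\Bigl(\bigl(\hbar\omega/\mu_0\bigr)^{2/3}\Bigr)
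\le\frac{v_c}{v_*}\le\Bigl(\frac{10}{9}\Bigr)^{1/3}. \label{Headline}
\end{equation}
Here $\omega$ is the trap frequency and $F$ is the trap force at the
Thomas--Fermi radius. The explicit statement for finite $\mu_0$ is
(\ref{Main}).

We start from the Hamiltonian of bosons with mass $m$ and scattering
length $a>0$,
\begin{equation}
\hat H=\int d^3x\Bigl[\hat\psi^\dagger\Bigl(-\frac{\hbar^2}{2m}\nabla^2
+\frac{m\omega^2}{2}(r^2+\gamma^2z^2)\Bigr)\hat\psi
+\frac{U_0}{2}\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\Bigr],
\end{equation}
where $U_0=4\pi\hbar^2a/m$ and $r^2=x^2+y^2$. Two assumptions define the
model.

(i) The gas is dilute and at zero temperature. The condensate is the
Gross--Pitaevskii ground state, and its excitations obey the Bogoliubov
equations \cite{Pethick}.

(ii) Landau's argument is applied to a conserved quantity. For motion
along $z$ we therefore take the cylinder, $\gamma=0$, as in
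\cite{Fedichev}. For closed traps, $\gamma>0$, we use the angular momentum
about the $z$ axis. These are treated after the cylinder.

Lengths are measured in units of $l=\sqrt{\hbar/m\omega}$, energies in
units of $\hbar\omega/2$, and velocities in units of $l\omega/2$. Thus
\begin{equation}
\mu=\frac{2\mu_0}{\hbar\omega}>2,\qquad R=\sqrt\mu,\qquad
\delta=(2R)^{-1/3},\qquad v_*=2(2R)^{1/3},
\end{equation}
with $R$ the Thomas--Fermi radius. The order parameter $u$ of the cylinder
is a function on the transverse plane. It is scaled so that $n=u^2$ is
$8\pi al^2$ times the density, and satisfies
\begin{equation}
L_-u=0,\qquad L_-=-\nabla^2+r^2+n-\mu,\qquad L_+=L_-+2n. \label{GP}
\end{equation}
We use the standard facts that $u$ is positive, smooth, rotationally
symmetric, and decays faster than any exponential \cite{Lieb}.

Our basic tool is the classical ground--state substitution behind Barta's
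inequality \cite{Barta}. For a Schr\"odinger operator $L$ and a positive
function $\phi$, integration by parts gives
\begin{equation}
(f,Lf)=\int\Bigl|\nabla f-f\frac{\nabla\phi}{\phi}\Bigr|^2
+\int\frac{L\phi}{\phi}f^2. \label{Barta}
\end{equation}
Hence $L\ge L\phi/\phi$ as operators. Since inversion reverses the order
of positive operators,
\begin{equation}
L^{-1}\le\frac{\phi}{L\phi}\qquad\text{whenever }L\phi>0. \label{Inverse}
\end{equation}
The choice $\phi=u$ shows that $L_-\ge0$, with $u$ as its only zero mode.
Both $L_\pm$ have discrete spectrum, so $L_+$ is positive definite.

We first collect some exact properties of the profile. Define
\begin{equation}
w=-\frac{\partial_ru}{u},\qquad s=\frac wr,\qquad t=r^2,
\end{equation}
and let a dot denote $d/dt$. Then $\dot n=-sn$. Equation (\ref{GP}) and
its derivative read
\begin{eqnarray}
2t\dot s+2s+n&=&\mu-t+ts^2, \label{Riccati}\\
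2\frac{d}{dt}\bigl(t^2n\dot s\bigr)&=&tnQ,\qquad Q=s^2+sn-1.
\label{Riccati2}
\end{eqnarray}
For any function $\varphi(t)$ one has
$L_+(u\varphi)=u[-4t\ddot\varphi-4(1-ts)\dot\varphi+2n\varphi]$. With
(\ref{Riccati}) and (\ref{Riccati2}) this yields
\begin{eqnarray}
L_+(uw)&=&u\,(2r-w/r^2), \label{Id1}\\
L_+(us)&=&u\,(2-2s^2+4\dot s), \label{Id2}\\
L_+\bigl(u(ts+1)\bigr)&=&u\,(4t+4n-2\mu). \label{Id3}
\end{eqnarray}
The first and the third are the familiar responses of the condensate to a
translation and to a dilation \cite{Rosch}.

(a) \emph{For $r>0$ we have $0<s<1$.} Differentiation of (\ref{GP}) gives
$L_+(-\partial_xu)=2xu$, and $\partial_xu$ vanishes at $x=0$. As $L_+$ is
positive definite, the maximum principle holds in the region $x>0$ and
gives $-\partial_xu>0$ there. So $s>0$, and $n$ is strictly decreasing.
Next, the Wronskian $W=r^2(1-s)ue^{-r^2/2}$ obeys
$\partial_rW=rue^{-r^2/2}(n+2-\mu)$ and vanishes at $r=0$ and at infinity.
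Its derivative therefore changes sign exactly once, from positive to
negative. Hence $W>0$.

(b) \emph{The function $s$ is nondecreasing.} Suppose that $\dot s<0$ on a
maximal interval $(t_0,t_1)$. There $Q$ is strictly decreasing. The
function $\Psi=t^2n\dot s$ vanishes at $t_0$ and is negative after it, so
(\ref{Riccati2}) requires $Q(t_0)\le0$. Then $\Psi$ decreases on the whole
interval and cannot return to zero. It follows that $t_1=\infty$ and
$\dot s=\Psi/(t^2n)\to-\infty$, which contradicts $s>0$.

(c) \emph{At every point}
\begin{equation}
\mu-t+ts^2-\frac n2\le s+\frac1s,\qquad
n+2s\le\mu-t+ts^2\le\frac2s. \label{Pointwise}
\end{equation}
To see this, put $E=n(\mu-t+ts^2-n/2)$. By (\ref{Riccati}),
$\dot E=-n(1+s^2)=(s+1/s)\dot n$. By (a) and (b), $s+1/s$ is nonincreasing
in $t$. Integration from $t$ to infinity gives $E\le(s+1/s)n$, which is
the first inequality. The second is (\ref{Riccati}) with $\dot s\ge0$.
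Eliminating $n$ between these two gives the third.

(d) \emph{For $\mu\ge4$ we have, at every point,}
\begin{equation}
t+n\ge\mu-d,\qquad
d=\Bigl(\frac{\mu}{16}\Bigr)^{1/3}+\Bigl(\frac2\mu\Bigr)^{1/3}.
\label{Defect}
\end{equation}
With $\sigma=(4\mu)^{-1/3}$ one has $d=1/(4\sigma)+2\sigma\ge\sqrt2$. Let
$D$ be the maximum of $\mu-t-n$. We may suppose $D>0$, so that it is
attained at some $t<\mu$. If this point is $t=0$, then (\ref{Riccati}) and
(\ref{Pointwise}) give $D=2s(0)\le4/\mu<d$. Otherwise $\dot n=-1$ and
$\ddot n\ge0$ there, that is, $sn=1$ and $\dot s\le s^2$. At that point
(\ref{Riccati}) and (\ref{Pointwise}) give
\begin{equation}
D\le ts^2+2s,\qquad D\le s+\frac1{2s}-ts^2,\qquad s\le\frac1{\sqrt2}.
\end{equation}
If $s\le\sigma$, the first of these gives $D\le\mu\sigma^2+2\sigma=d$. If
$s>\sigma$, the mean of the first two gives $D\le3s/2+1/(4s)$. This convex
function is less than $d$ at $s=\sigma$ and equals $\sqrt2$ at
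$s=1/\sqrt2$. Hence $D\le d$ in all cases.

We turn to the excitations. For axial wavenumber $k>0$ the Bogoliubov
equations are
\begin{equation}
Af=\epsilon g,\qquad Bg=\epsilon f,\qquad A=L_-+k^2,\qquad B=L_++k^2,
\end{equation}
where $f$ and $g$ are the phase and density amplitudes. Since
$Af=\epsilon^2B^{-1}f$, the lowest energy among all branches is given by
\begin{equation}
\epsilon(k)^2=\min_f\frac{(f,Af)}{(f,B^{-1}f)}
=\min_{f,g}\frac{(f,Af)(g,Bg)}{(f,g)^2}. \label{Variational}
\end{equation}
The second form follows from the Schwarz inequality. A nonzero angular
momentum only adds a positive term to $A$ and $B$, so $f$ and $g$ may be
taken real and radial.

For a normalized $f$ we write
\begin{equation}
\langle\varphi\rangle=\int\varphi f^2,\qquad
\lambda=(f,L_-f),\qquad\chi=(f,L_+^{-1}f).
\end{equation}
The operator $B^{-1}=L_+^{-1}(1+k^2L_+^{-1})^{-1}$ is a concave function of
$L_+^{-1}$. Jensen's inequality then gives
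$(f,B^{-1}f)\le(k^2+1/\chi)^{-1}$. For the minimizer of
(\ref{Variational}) we conclude that
\begin{equation}
\epsilon(k)^2\ge(k^2+\lambda)\Bigl(k^2+\frac1\chi\Bigr)
\ge k^2\Bigl(\sqrt\lambda+\frac1{\sqrt\chi}\Bigr)^2. \label{Key1}
\end{equation}

A slow mode thus needs both a small phase energy $\lambda$ and a large
static response $\chi$. The central step is to show that these two demands
conflict. Let $\mu\ge4$ and put
\begin{equation}
\rho=\sqrt{\mu-d},\qquad b=\sqrt{\mu-2d}.
\end{equation}
Both are real and positive, because $d/\mu$ decreases with $\mu$ and is
below $0.36$ at $\mu=4$. By (\ref{Defect}),
$4t+4n-2\mu\ge4\rho^2-2\mu=2b^2$. For $r\ge\rho$ we also have
$4t-2\mu\ge2b^2t/\rho^2\ge2b^2r/\rho$. Therefore (\ref{Inverse}) and
(\ref{Id3}) give
\begin{equation}
L_+^{-1}\le\frac{(rw+1)\min\{1,\rho/r\}}{2b^2}
\le\frac{2+w|\bm X|-\frac12\nabla\cdot\bm X}{2b^2},\qquad
\bm X=\min\{r,\rho\}\,\hat{\bm r}.
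\end{equation}
The last step is an equality for $r<\rho$. For $r>\rho$ it amounts to
$3\rho/(2r)\le2$. By (\ref{Barta}),
$\lambda=\int|\nabla f+wf\hat{\bm r}|^2$, and so
\begin{equation}
\Bigl\langle w|\bm X|-\frac12\nabla\cdot\bm X\Bigr\rangle
=\int f\bm X\cdot(\nabla f+wf\hat{\bm r})\le\rho\sqrt\lambda.
\end{equation}
We have proved that every normalized $f$ satisfies
\begin{equation}
\chi\le\frac{2+\rho\sqrt\lambda}{2b^2}. \label{Key2}
\end{equation}

The speed of sound, $c=\lim_{k\to0}\epsilon(k)/k$, can now be bounded. Let
$\hat u=u/\|u\|$. The trial function $\hat u$ in (\ref{Variational}) gives
$\limsup\epsilon^2/k^2\le1/(\hat u,L_+^{-1}\hat u)$. Since $\chi$ is
bounded, (\ref{Key1}) then forces $\lambda\to0$ for the minimizer. This
minimizer therefore tends to $\pm\hat u$, and (\ref{Key1}) gives the
opposite inequality. We recover the compressibility formula
\begin{equation}
c^{-2}=(\hat u,L_+^{-1}\hat u)=\max_g\frac{(\hat u,g)^2}{(g,L_+g)}.
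\label{Sound}
\end{equation}

Take averages with $f=\hat u$, and put $\tau=\langle t\rangle$,
$J=\langle n\rangle$, $K=\langle w^2\rangle$. Integration by parts gives
$\langle ts\rangle=1$, $\langle t^2s\rangle=2\tau$ and
$\langle tsn\rangle=J/2$. From (\ref{Key2}) with $\lambda=0$ we get
$c\ge b$. Moreover, (\ref{Id2}), (a), (b) and (\ref{Pointwise}) give, for
every $\mu$,
\begin{equation}
L_+\ge\frac{2(1-s^2)}{s}\ge\frac{2\mu-4s}{ts+2}\ge\frac{2(\mu-2)}{ts+2},
\end{equation}
so that $c^2\ge2(\mu-2)/3$.

For an upper bound we take the scalar products of (\ref{GP}) and
(\ref{Id3}) with $u$. They give $K+\tau+J=\mu$ and $4\tau+J=2\mu$, that is,
$J=2(\tau-K)$ and $3\tau=\mu+K$. The function $g=(ts-1+\beta)\hat u$, with
$\beta=4\tau/J$, inserted in (\ref{Sound}) then yields
\begin{equation}
c^2\le\frac{4\tau-2\beta J+2\beta^2J}{\beta^2}
=2J-\frac{J^2}{4\tau}=\mu-K-\frac{3K^2}{\mu+K}.
\end{equation}
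The right side decreases with $K$. The Schwarz inequality gives
$K\tau\ge\langle rw\rangle^2=1$, so $K(\mu+K)\ge3$ and
$K\ge K_0=(\sqrt{\mu^2+12}-\mu)/2$. Altogether,
\begin{equation}
\frac23(\mu-2)\le c^2\le c_+^2\equiv\mu-K_0-K_0^3,\qquad
c^2\ge\mu-2d\quad(\mu\ge4). \label{SoundBounds}
\end{equation}
For large $\mu$ the last two bounds are both asymptotic to $\mu$. This is
the known hydrodynamic speed, $\sqrt{\mu_0/2m}$ in ordinary units
\cite{Zaremba}, now with an explicit error.

We proceed to the critical velocity, which obviously satisfies $v_c\le c$.
Consider first weak coupling, $\mu<6$. The second radial eigenvalue of
$-\nabla^2+r^2$ is $6$, so that of $L_-$ is at least $6-\mu$. Let $P$ be
the projector on $\hat u$. On radial functions we then have
$k^2A^{-1}\le P+k^2/(6-\mu)$, while (\ref{Sound}) says that $c^2P\le L_+$.
With $v^2=\min\{c^2,6-\mu\}$ it follows that $v^2k^2A^{-1}\le B$. Since
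$(f,g)^2\le(f,Af)(g,A^{-1}g)$, Eq.~(\ref{Variational}) gives
\begin{equation}
v_c^2\ge\min\{c^2,\,6-\mu\}. \label{Weak}
\end{equation}
The quantity $c_+^2$ increases with $\mu$ and is less than $2.43$ at
$\mu=7/2$. Hence $v_c=c$ for all $\mu\le7/2$.

For $\mu\ge4$ we combine (\ref{Key1}) and (\ref{Key2}). Writing
$\xi=\sqrt\lambda+2/\rho$, and using the inequality of arithmetic and
geometric means, we find for every $k$
\begin{equation}
\frac{\epsilon(k)}{k}\ge\xi+\sqrt{\frac{2b^2}{\rho\xi}}-\frac2\rho
\ge3\Bigl(\frac{b^2}{2\rho}\Bigr)^{1/3}-\frac2\rho. \label{Lower}
\end{equation}

It remains to bound $v_c$ from above, for any $\mu>2$. In
(\ref{Variational}) we take
\begin{equation}
f=Z^{-1/2}ue^{\kappa r},\qquad g=\Bigl(w+\frac\kappa2\Bigr)f,\qquad
k^2=3\kappa^2,\qquad\kappa^3=\frac{5R}{18}, \label{Trial}
\end{equation}
where $Z$ normalizes $f$. The exponential is suggested by the surface waves
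of \cite{AlKhawaja}. The term $\kappa/2$ and the ratio $k/\kappa$ are
chosen so that the unknown interaction integral will cancel. Put
$\bar r=\langle r\rangle$, $h=\langle1/(2r)\rangle$ and
$Y=\langle wn\rangle$. Since $\partial_rn=-2wn$, integration by parts gives
\begin{equation}
\langle w\rangle=\kappa+h,\qquad\langle rw\rangle=1+\kappa\bar r,\qquad
Y=\frac\kappa2\langle n\rangle+\frac14\Bigl\langle\frac nr\Bigr\rangle
\ge\frac\kappa2\langle n\rangle. \label{Moments}
\end{equation}
Next take the scalar product of (\ref{Id1}) with $ue^{2\kappa r}$, and use
$L_+(ue^{2\kappa r})=ue^{2\kappa r}(4\kappa w-4\kappa^2-2\kappa/r+2n)$. The
result is
\begin{equation}
4\kappa\langle w^2\rangle=4\kappa^2\langle w\rangle+2(\bar r-Y)
+\Bigl\langle\Bigl(2\kappa-\frac1r\Bigr)\frac wr\Bigr\rangle.
\end{equation}
Because $e^{2\kappa r}/r\ge2\kappa$, the last average is at most
\begin{equation}
\frac{2\pi}{Z}\int_0^\infty2\kappa\,(e^{2\kappa r}-1)
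\Bigl(-\frac{\partial_rn}{2}\Bigr)dr=4\kappa^2h.
\end{equation}
With $G=9\kappa^2/4+3\kappa h$ we therefore have
\begin{equation}
(g,g)\le G+\frac{\bar r-Y}{2\kappa},\qquad
(f,g)^2=\Bigl(\frac{3\kappa}2+h\Bigr)^2\ge G. \label{Norms}
\end{equation}

The energies follow from the identity
$(\phi e^{\kappa r},L_\pm\phi e^{\kappa r})
=\int e^{2\kappa r}(\phi L_\pm\phi+\kappa^2\phi^2)$. It gives
$\lambda=\kappa^2$, so that $(f,Af)=4\kappa^2$. Together with (\ref{Id1}),
(\ref{Moments}) and (\ref{Norms}) it also gives
\begin{eqnarray}
(g,Bg)&=&4\kappa^2(g,g)+\Bigl\langle\Bigl(w+\frac\kappa2\Bigr)
\Bigl(2r-\frac w{r^2}+\kappa n\Bigr)\Bigr\rangle\nonumber\\
&\le&4\kappa^2G+2\kappa(\bar r-Y)+3\kappa\bar r+2+2\kappa Y
=4\kappa^2G+5\zeta+2,
\end{eqnarray}
where $\zeta=\kappa\bar r$. The integral $Y$ has dropped out. Jensen's
inequality gives $h\ge1/(2\bar r)$, so $G\ge\frac94\kappa^2[1+2/(3\zeta)]$.
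Hence
\begin{equation}
\frac{\epsilon(k)^2}{k^2}\le\frac{16}{3}\kappa^2
+\frac{16}{27\kappa^2}\Phi(\zeta),\qquad
\Phi(\zeta)=5\zeta-\frac{4\zeta}{3\zeta+2}.
\end{equation}
From $L_-\ge r^2-\mu$ we get $\bar r^2\le\mu+\kappa^2$, and thus
$\zeta\le\zeta_1=\kappa R+5/36$. For $\mu>2$ one has $\zeta_1>1$. As $\Phi$
is increasing,
$\Phi(\zeta)\le5\kappa R+\frac{25}{36}-\frac45<5\kappa R=18\kappa^4$. We
arrive at
\begin{equation}
v_c\le4\kappa=\Bigl(\frac{10}9\Bigr)^{1/3}v_*. \label{Upper}
\end{equation}

Collecting (\ref{SoundBounds}), (\ref{Weak}), (\ref{Lower}) and
(\ref{Upper}) we obtain our main result, with $d$ given by (\ref{Defect}):
\begin{subequations}\label{Main}
\begin{align}
v_c&\le\min\Bigl\{c_+,\ \Bigl(\frac{10}9\Bigr)^{1/3}v_*\Bigr\}
&&(\mu>2),\label{MainA}\\
v_c&\ge3\Bigl(\frac{\mu-2d}{2\sqrt{\mu-d}}\Bigr)^{1/3}
-\frac2{\sqrt{\mu-d}}&&(\mu\ge4),\label{MainB}\\
v_c^2&\ge\min\Bigl\{\frac23(\mu-2),\ 6-\mu\Bigr\}&&(2<\mu<6),\\
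v_c&=c&&(2<\mu\le7/2).
\end{align}
\end{subequations}
Since $d=O(\mu^{1/3})$, the right side of (\ref{MainB}) equals
$3(R/2)^{1/3}[1+O(\mu^{-2/3})]$. This proves (\ref{Headline}).

These inequalities also establish the change of regime seen numerically in
\cite{Fedichev}. At $\mu=24$ we have $c^2>20.8$ and $v_c^2<19.7$, and
$(\mu-2d)/v_*^2$ increases with $\mu$. Thus sound sets the critical velocity
for $\mu_0\le7\hbar\omega/4$, whereas $v_c<c$ for $\mu_0\ge12\hbar\omega$.
For large condensates $v_c/c$ is of exact order $(\hbar\omega/\mu_0)^{1/3}$,
as argued in \cite{Muryshev}.

The wavenumbers are worth noting. For large $\mu$ the last inequalities in
(\ref{Key1}) and (\ref{Lower}), with $\chi$ at its bound (\ref{Key2}),
become equalities at $k\delta=2^{-1/6}\approx0.891$. This is the value that
Anglin conjectured from his data. The trial state (\ref{Trial}) has
$k\delta=\sqrt3\,(5/36)^{1/3}\approx0.897$. This agreement does not
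determine the true minimizing wavenumber.

Let us now close the trap. We allow any $\gamma>0$, so the isotropic trap
of \cite{Camacho} is included. The term $\gamma^2z^2$ is added to $L_\pm$,
and all functions depend on $r$ and $z$. Landau's criterion becomes
$\Omega_c=\inf_{j\ge1}\epsilon_j/j$, in units of $\omega/2$, where
$\epsilon_j$ is the lowest energy with angular momentum $j$
\cite{Dalfovo1}. Formula (\ref{Variational}) holds with $k^2$ replaced by
$j^2/r^2$, for functions that vanish on the axis.

The proof that $s>0$ is unchanged. So is (\ref{Id1}), which is the equation
$L_+(-\partial_xu)=2xu$ in polar form. By (\ref{Barta}),
$B\ge2/s+(j^2-1)/t$. The reciprocal of the right side is a concave function
of the pair $(s,t)$. For the normalized minimizer $f$ put
$\tau=\langle t\rangle$ and $q=\langle1/t\rangle$. Jensen's and Schwarz's
inequalities give
\begin{equation}
(f,B^{-1}f)\le\Bigl(\frac2{\langle s\rangle}+\frac{j^2-1}\tau\Bigr)^{-1},
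\qquad
\langle s\rangle=\int\frac fr\,(\partial_rf+wf)\,d^3x\le\sqrt{\lambda q}.
\end{equation}
Here the term with $\partial_rf$ integrates to zero, because $f$ vanishes on
the axis. Therefore
\begin{equation}
\epsilon_j^2\ge(\lambda+j^2q)
\Bigl(\frac2{\sqrt{\lambda q}}+\frac{j^2-1}\tau\Bigr). \label{Closed}
\end{equation}
Since $\lambda+j^2q\ge2j\sqrt{\lambda q}$, a first consequence is
\begin{equation}
\epsilon_j\ge2\sqrt j. \label{SqrtLaw}
\end{equation}
In ordinary units the right side is Stringari's hydrodynamic energy
$\hbar\omega\sqrt j$ \cite{Stringari}, which is thus a lower bound at every
coupling.

To control large $j$, let $\xi=\sqrt{\lambda/\tau}$ and
$\eta=\sqrt{2/\mu}<1$. We have $q\ge1/\tau$. Also $\tau\le\mu+\lambda$, which
means $1/\tau\ge(1-\xi^2)/\mu$. For $\xi<1$ the Schwarz inequality applied to
(\ref{Closed}) gives
\begin{equation}
\frac{\epsilon_j}{\sqrt{j^2-1}}\ge\xi+\sqrt{\frac2{\xi\tau}}
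\ge\xi+\eta\sqrt{\frac{1-\xi^2}{\xi}}
\ge(1-\eta)\xi+\frac\eta{\sqrt\xi}
\ge\Gamma\equiv3\Bigl[\frac{\eta^2(1-\eta)}4\Bigr]^{1/3}
\label{Gamma}
\end{equation}
for $j\ge2$, where we used $\sqrt{1-\xi^2}\ge1-\xi^{3/2}$. As $\Gamma\le1$,
the first inequality alone gives the same conclusion for $\xi\ge1$. Using
(\ref{SqrtLaw}) for $j\le4/\Gamma^2$ and (\ref{Gamma}) for larger $j$, we
obtain
\begin{equation}
\Omega_c\ge\Gamma\sqrt{1-\Gamma^4/16}. \label{Rotation}
\end{equation}
This holds for every coupling and every aspect ratio. For large $\mu$ the
resulting bound on the equatorial speed $\Omega_cR$ is again asymptotic to
$(27/32)^{1/3}v_*$.

We finally evaluate these formulas for sodium,
$m=3.8175\times10^{-26}~\mathrm{kg}$. The experiment \cite{Raman} had
$\omega=2\pi\times65~\mathrm{s^{-1}}$ and $\mu_0/k_B=110~\mathrm{nK}$. No
other input is needed. These values give $\mu=70.52$, $d=1.945$,
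$l\omega/2=0.5311~\mathrm{mm/s}$ and $v_*=2.72~\mathrm{mm/s}$. For the
cylinder, (\ref{SoundBounds}) and (\ref{Main}) become
\begin{eqnarray}
4.33~\mathrm{mm/s}\le&c&\le4.46~\mathrm{mm/s},\\
2.40~\mathrm{mm/s}\le&v_c&\le2.82~\mathrm{mm/s}. \label{Sodium}
\end{eqnarray}
For the closed trap, or an isotropic one with the same $\omega$ and $\mu_0$,
(\ref{Rotation}) gives a critical angular velocity above $0.27\,\omega$ and
an equatorial speed above $2.40~\mathrm{mm/s}$.

The interval (\ref{Sodium}) contains the numerical value $2.6~\mathrm{mm/s}$
of \cite{Fedichev}. It excludes both the estimate $1.95~\mathrm{mm/s}$ of
\cite{Camacho} and the measured $1.6~\mathrm{mm/s}$. The spread in the number
of atoms, from $3\times10^6$ to $12\times10^6$, does not alter this. By the
Thomas--Fermi law $\mu_0\propto N^{2/5}$ it changes $\mu_0$ by a factor below
two, and with half the quoted $\mu_0$ the bound (\ref{MainB}) still exceeds
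$2.04~\mathrm{mm/s}$.

Within assumptions (i) and (ii), then, the observed threshold is not the
Landau velocity of the unperturbed condensate. The experiment departs from
these assumptions, since the cloud was finite and only about $60\%$
condensed. Moreover, the beam was a barrier of $700~\mathrm{nK}$ that pierced
the condensate, and such an obstacle is expected to shed vortices
\cite{Raman,Frisch}. We have not calculated the onset of that process.

In conclusion, the Landau velocity of a cylindrical condensate has been
enclosed between elementary functions of $\mu_0/\hbar\omega$, starting from
the complete Bogoliubov equations. It equals the speed of sound at weak
coupling. For large condensates the two bounds differ by less than ten
percent, and they establish the surface law (\ref{Anglin}) to within six
percent without assuming a flat surface. For closed traps we have proved a
lower bound with the same limiting constant. Whether the coefficient in
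(\ref{Anglin}) is exactly one remains open.

\end{document}
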